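# Dirac operators with a magnetic field of constant direction: spectral theory inside the transverse spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard and Tiedra de Aldecoa proved a limiting absorption principle, and the absence of singular continuous spectrum, for perturbed Dirac operators with a magnetic field of constant direction. Their results hold only in the gaps of the spectrum $\Sigma$ of the transverse operator. For short-range perturbations we replace $\Sigma$ by an explicit subset, with no assumption on the transverse spectral type. Under mild transverse decay this subset has Hausdorff dimension less than one. This gives completeness of the wave operators and, for almost every coupling constant of a sign-definite potential, absence of singular continuous spectrum on the whole line. For rapidly decaying perturbations, the singular spectrum is always carried by a set of Hausdorff dimension zero.

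## 1. Introduction

Write $x=(y,t)\in\mathbb R^2\times\mathbb R$, $P=-i\partial_t$, $\mathcal K=L^2(\mathbb R^2;\mathbb C^4)$ and $\mathcal H=L^2(\mathbb R;\mathcal K)$. Let $B\in L^\infty_{\rm loc}(\mathbb R^2;\mathbb R)$, let $\mathbf a=(a_1,a_2)$ be its vector potential in the transversal gauge, and let $m>0$. Put
$$D=\alpha_1(-i\partial_1-a_1)+\alpha_2(-i\partial_2-a_2)+m\beta,\qquad H_0=\alpha_3P+D,\qquad H=H_0+V,$$
where $V$ is a bounded Hermitian matrix function. Let $M=|D|$ and $\Sigma=\sigma(D)$. The set $\Sigma$ is called $\sigma^0_{\rm sym}$ in [RT1]. We write $R_0(z),R(z)$ for the resolvents of $H_0,H$, $E(\cdot)$ for the spectral measure of $H$, $S_p$ for the Schatten classes, and $\dim$ for Hausdorff dimension.

### Known results

Let $V$ tend to zero at infinity and be the sum of a short-range and a long-range part in the variable $t$. The main theorem of [RT1] says that **outside $\Sigma$**:

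- the eigenvalues of $H$ have finite multiplicity and do not accumulate;
- there is no singular continuous spectrum;
- a limiting absorption principle holds away from the eigenvalues.

Constant fields had been treated in [Yo]. The strongest version I know is [RT2], which allows Coulomb singularities and matrix long-range terms. It also excludes all of $\Sigma$. This set may contain intervals, and it equals $\sigma(H_0)$ when $B\to0$ at infinity.

For general fields, the only information I know of inside $\Sigma$ comes from trace class theory. For example, [T], using [P], obtains boundary values of the weighted free resolvent at almost every energy. The hypotheses there are a class of bounded fields and $0\le V\le C\langle y\rangle^{-\nu}\langle t\rangle^{-\nu'}$ with $\nu>2$, $\nu'>1$. Such results do not restrict the singular spectrum.

### New results

**Assumption (A).** $|V(y,t)|\le w(y)^2v(t)$, where $w>0$ is bounded and tends to $0$ at infinity, and $0<v\in L^1\cap L^\infty(\mathbb R)$.

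Every potential that is short-range and small at infinity in the sense of [RT1] satisfies (A). Indeed, $v_0(t)=\operatorname{ess\,sup}_y|V|$ is then integrable and tends to $0$. Choose $v$ locally bounded below with $v_0/v\to0$, and put $w^2=\operatorname{ess\,sup}_t(|V|/v)+e^{-|y|}$.

Let $G=wv^{1/2}$. Then $V=GJG$ with $J(x)$ Hermitian and $|J(x)|\le1$. Define
$$K(\lambda)=|D^2-\lambda^2|^{-1/4}\,w .$$
Call $\lambda\in\mathbb R$ *regular* if $\lambda^2$ is not an eigenvalue of $D^2$ and $K(\lambda)$ is an everywhere defined compact operator on $\mathcal K$. Let $\mathcal T$ be the set of non-regular points. It depends only on $B$ and $w$, and $\mathcal T\subset\Sigma$ by Lemma 5 below.

**Theorem 1.** Assume (A).

(a) $GR_0(\lambda+i\varepsilon)G$ converges in norm as $\varepsilon\downarrow0$ if and only if $\lambda\notin\mathcal T$.

(b) There is a countable set $\mathcal E$ such that $GR(\lambda\pm i\varepsilon)G$ converges in norm for every $\lambda\notin\mathcal T\cup\mathcal E$. The eigenvalues of $H$ outside $\mathcal T$ lie in $\mathcal E$ and have finite multiplicity.

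(c) The singular continuous part of $E(\cdot)$ is carried by $\mathcal T$.

(d) The set $\mathcal E\setminus\Sigma$ consists of eigenvalues and has no accumulation point outside $\Sigma$. For $\psi\in\mathcal H\cap L^1(\mathbb R;\mathcal K)$, the function $\langle\psi,R(\lambda\pm i\varepsilon)\psi\rangle$ converges locally uniformly on $\mathbb R\setminus(\Sigma\cup\mathcal E)$.

Part (d) contains the short-range case of [RT1]. The main new statements are (b) and (c), because $\mathcal T$ is small even when $\Sigma$ is not.

**Theorem 2.**

(a) Let $2\le p<4$. If $1(M\le N)w\in S_p$ for all $N$, then $\dim\mathcal T\le p/4$.

(b) For every $B$ there is a weight $w$, locally bounded below, with $\dim\mathcal T\le1/2$.

(c) If $B$ is bounded and $w^2=\langle y\rangle^{-\nu}$ with $\nu>1$, then $\dim\mathcal T\le\max(1/2,1/\nu)$.

(d) There is a smooth field with $1\le B\le2$ such that, for $w^2=\langle y\rangle^{-\nu}$, one has $\dim\mathcal T=1/\nu$ when $1<\nu\le2$, and $\mathcal T$ contains an interval when $0<\nu\le1$.

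**Corollary 3.** Assume (A) and that $\mathcal T$ has Lebesgue measure zero. For example, let $B$ be any bounded field and $|V|\le\langle y\rangle^{-\nu}v(t)$ with $\nu>1$.

(a) The wave operators for $(H,H_0)$ exist and are complete.

(b) Let $W$ satisfy (A) with the same $w$ and be positive definite almost everywhere. Then $\sigma_{\rm sc}(H+sW)=\varnothing$ for almost every $s\in\mathbb R$.

(c) If $V\ge0$, then $\sigma_{\rm sc}(H_0+sV)=\varnothing$ for almost every $s\in\mathbb R$.

The last theorem needs no sign condition and excludes no coupling constants.

**Theorem 4.** Suppose that either

- $B$ is arbitrary and $V$ has compact support, or
- $B$ is polynomially bounded and $|V(x)|\le C_n\langle x\rangle^{-n}$ for every $n$.

Then the singular part of $E(\cdot)$ is carried by a set of Hausdorff dimension zero.

Long-range and unbounded perturbations are not treated here. I do not know whether singular continuous spectrum can actually occur under (A).

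The proof of Theorem 1 starts from the stationary method of Agmon and Kuroda (see [A]). Its usual final step, which turns a solution with no flux into an eigenfunction, is unavailable when thresholds are dense. We use instead the monotonicity of the closed channels. Theorem 4 combines a new momentum bound on the singular subspace with the Strichartz–Last time-average estimate [L].

## 2. Preliminaries

We use the following facts from [RT2, §2.1]. The operators $D$ and $H_0$ are essentially self-adjoint on $C_0^\infty$, the spectrum of $H_0$ is purely absolutely continuous, and
$$M\ge m,\qquad \alpha_3D=-D\alpha_3,\qquad H_0^2=P^2+M^2 .$$

Use $\alpha_3$ to identify the positive and negative spectral subspaces of $D$. Then $D=M\sigma_3$ and $\alpha_3=\sigma_1$. Operators built from $D$ and $\alpha_3$ thus become $2\times2$ matrix functions of the spectral variable $\mu\ge m$ of $M$, which we call the *channel*. Put $e_{11}=\operatorname{diag}(1,0)$ and $e_{22}=\operatorname{diag}(0,1)$.

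Changing the signs of $H,\alpha_3,D,V$ preserves this structure. So it suffices to consider nonnegative energies.

**Lemma 5.** (i) If $\chi\in C_0^\infty(\mathbb R^2)$, then $\chi1(M\le N)\in S_p$ for all $p>0$. Hence $w\zeta(M)$ is compact whenever $\zeta$ is bounded and vanishes at infinity.

(ii) Under the hypotheses of Theorem 4, put $\Gamma=\langle t\rangle^5V$. Then $\Gamma E(I)\in S_p$ for all bounded $I$ and all $p>0$.

*Proof.* Let $R=R(i)$. Suppose $\chi_1$ is smooth and $\langle x\rangle\chi_1$, $\mathbf a\chi_1$, $\nabla\chi_1$ are bounded. Then $\chi_1R$ maps $\mathcal H$ boundedly into the form domain of the harmonic oscillator. That domain embeds in $L^2$ with singular values $O(j^{-1/6})$, so $\chi_1R\in S_7$. Now use
$$\chi_1\chi R^n=\chi_1R\,\big(\chi R^{n-1}-i(\alpha\cdot\nabla\chi)R^n\big).$$
By induction and Hölder's inequality, $\chi R^n\in S_{7/n}$ for all $\chi\in C_0^\infty$. If $|\mathbf a|\le C\langle y\rangle^k$ with $k\ge1$, the same induction with $\chi_1=\langle x\rangle^{-k}$ gives $\langle x\rangle^{-nk}R^n\in S_{7/n}$. This proves (ii). The same argument for $D$ proves (i). ∎

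For $\operatorname{Im}z>0$, the resolvent $R_0(z)=(H_0+z)(P^2+M^2-z^2)^{-1}$ is convolution with
$$r_z(t)=\tfrac12e^{-\kappa_z|t|}\Big(\frac{z+D}{\kappa_z}+i\alpha_3\operatorname{sgn}t\Big),\qquad \kappa_z=\sqrt{M^2-z^2},\quad\operatorname{Re}\kappa_z>0. \tag{1}$$
For $\mu\ne\lambda$ let $r_\lambda$ be the limit at $z=\lambda+i0$. Put $\omega_\lambda^2=1+|M^2-\lambda^2|^{-1/2}$. Since $|\mu^2-(\lambda+i\varepsilon)^2|\ge|\mu^2-\lambda^2|$, we have $|r_{\lambda+i\varepsilon}(t)|\le C\omega_\lambda^2$ for $0\le\varepsilon\le1$.

For regular $\lambda$ we interpret $wX(M)w$ as $(\omega_\lambda w)^*\omega_\lambda^{-2}X(M)(\omega_\lambda w)$. Thus matrix bounds give operator bounds:
$$|X|\le\omega_\lambda^2\quad\Longrightarrow\quad\|wX(M)w\|\le\|w\|_\infty^2+\|K(\lambda)\|^2. \tag{2}$$

**Proof of Theorem 1(a).** Put $F(z)=GR_0(z)G$ and $z=\lambda+i\varepsilon$.

Let $\lambda$ be regular and $t\neq0$. The matrices $\omega_\lambda^{-2}r_z(t)$ are uniformly bounded and converge for each $\mu\ne\lambda$. They tend to $0$ as $\mu\to\infty$, uniformly in $\varepsilon$. Since $1(M\le N)\omega_\lambda w$ is compact, $wr_z(t)w$ is compact and converges in norm.

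The norm of an integral operator is at most the $L^2$ norm of its operator-valued kernel. As $v\in L^1$, dominated convergence shows that $F(z)$ converges in norm to the compact operator $F(\lambda)$ with kernel $v(t)^{1/2}wr_\lambda(t-s)w\,v(s)^{1/2}$. The same argument shows that $F(z)$ is compact for every nonreal $z$.

Conversely, let $\lambda\ge m$ and suppose $F(z)$ converges in norm. Let $v_1$ be the multiple of $v1_{[0,1]}$ with integral one, and put $X_\varepsilon=\iint v_1(t)v_1(s)r_z(t-s)\,dt\,ds$. Then $wX_\varepsilon w$ converges to a compact operator. By (1),
$$|X_\varepsilon-\lambda\kappa_z^{-1}e_{11}|\le\zeta(\mu),$$
where $\zeta$ is bounded, independent of $\varepsilon$, and vanishes at infinity. Since $\kappa_z^{-1}$ lies in the first quadrant,
$$\lambda\,w|\kappa_z|^{-1}e_{11}w\le\operatorname{Re}(wX_\varepsilon w)+\operatorname{Im}(wX_\varepsilon w)+2w\zeta(M)w .$$
Conjugating by $\alpha_3$ gives a corresponding bound for $e_{22}$. By monotone convergence, the form $w|M^2-\lambda^2|^{-1/2}w$ is dominated by a compact operator. Since $w$ has dense range, $\lambda$ is regular. ∎

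In particular, $\mathcal T$ is a Borel set.

## 3. The exceptional set is countable

For regular $\lambda$ let $\mathcal N_\lambda=\ker(1+JF(\lambda))$, a finite-dimensional space. Define $\mathcal E=\{\lambda\notin\mathcal T:\mathcal N_\lambda\ne0\}$.

**Proposition 6.** Let $0<\lambda\in\mathcal E$. There is no sequence of points $\lambda'\in\mathcal E$, with $\lambda'<\lambda$ and $\lambda'\to\lambda$, along which $\|K(\lambda')\|$ is bounded and $\|F(\lambda)-F(\lambda')\|\to0$.

*Proof.* Suppose there is one. Put
$$\varepsilon=\lambda-\lambda',\quad\delta=\sqrt\varepsilon,\quad\varrho(t)=\min(1,\delta\langle t\rangle),\quad d=r_\lambda-r_{\lambda'},\quad\Delta=F(\lambda)-F(\lambda').$$
The function $d$ is continuous at $t=0$. For $\phi\in\mathcal N_\lambda$ put
$$g=v^{1/2}\phi\in L^1(\mathbb R;\mathcal K),\qquad f=wg,\qquad h(t)=\int wr_\lambda(t-s)f(s)\,ds .$$
The equation $\phi=-JF(\lambda)\phi$ gives
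$$\|g(t)\|\le v(t)\|h(t)\|. \tag{3}$$
Also put
$$\Psi=\int\varrho\|g\|\,dt,\qquad\Psi_L=\int_{|t|>L}\varrho\|g\|\,dt,\qquad\eta(L)=\int_{|t|>L}v\,dt .$$

Let $\Pi_o=1(M<\lambda)$ and $\Pi_c=1(M>\lambda)$ project on the open and closed channels. Split $h=h_o+h_c$ and $\Delta=\Delta_o+\Delta_c$ accordingly. Constants below are independent of $\lambda'$ and of $\phi\in\mathcal N_\lambda$.

All kernel identities are first applied with the channels within distance $\gamma$ of $\lambda$ or $\lambda'$ removed, so that every operator is bounded. The estimates are uniform in $\gamma$. We then let $\gamma\to0$, using (2) and dominated convergence.

**Step 1: there is no flux.** We have $\operatorname{Im}F(\lambda)\ge0$, and $\langle\phi,F(\lambda)\phi\rangle=-\langle JF(\lambda)\phi,F(\lambda)\phi\rangle$ is real. Hence
$$F(\lambda)\phi=F(\lambda)^*\phi. \tag{4}$$

On open channels put $k=\sqrt{\lambda^2-M^2}$ and $\Lambda_\pm=\lambda+D\pm k\alpha_3$, so that $\Lambda_\pm^2=2\lambda\Lambda_\pm$. By (1), the kernel $(r_\lambda(t)-r_\lambda(-t)^*)/2i$ vanishes on closed channels and equals $(4k)^{-1}\sum_\pm e^{\pm ikt}\Lambda_\pm$ on open ones. So (4) implies $\int e^{\mp iks}\Lambda_\pm\Pi_of(s)\,ds=0$ for both signs.

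The free transfer matrix is
$$U_\lambda(t)=e^{it\alpha_3(\lambda-D)}=\cos kt+i\alpha_3(\lambda-D)\frac{\sin kt}k=\frac1{2k}\sum_\pm\pm e^{\pm ikt}\Lambda_\pm\alpha_3 .$$
Writing $U=U_\lambda$, we obtain
$$\int U(s)^*\Pi_of(s)\,ds=0. \tag{5}$$

Let $A_s(x)=-i\operatorname{sgn}(s)U(x-s)\alpha_3$ for real $x$ between $0$ and $s$, and $A_s(x)=0$ otherwise. Then $|A_s|\le C\min(\langle s\rangle,k^{-1})$. The distribution $(H_0-\lambda)A_s$ is the unit point mass at $s$ minus $U(s)^*$ times the unit point mass at $0$.

Convolve this identity with the fundamental solutions $r_{\lambda'}$ and $r_{\lambda'}(-\,\cdot)^*$, and take adjoints in the second case. This gives
$$\begin{aligned}
r_{\lambda'}(t-s)-r_{\lambda'}(t)U(s)^*&=A_s(t)-\varepsilon\,(r_{\lambda'}*A_s)(t),\\
r_{\lambda'}(t-s)-U(t)r_{\lambda'}(-s)&=A_t(s)^*-\varepsilon\int A_t(x)^*r_{\lambda'}(x-s)\,dx .
\end{aligned}\tag{6}$$
These identities also hold with $\lambda'=\lambda$ and $\varepsilon=0$. With (5), they give
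$$h_o(t)=\int wA_s(t)\Pi_of(s)\,ds,\qquad\|h_o(t)\|\le C\int_{|s|\ge|t|}\|g(s)\|\,ds. \tag{7}$$

If $\Pi_cf=0$, then (3), (7) and Gronwall's inequality give $g=0$. Thus $\phi\mapsto\Pi_cf$ is injective on $\mathcal N_\lambda$.

**Step 2: the closed channels are positive.** On closed channels the Fourier transform of $d$ is
$$\hat d(p)=\varepsilon\,(p\alpha_3+D-\lambda)^{-1}(p\alpha_3+D-\lambda')^{-1}\ge0 .$$
So $\Delta_c\ge0$. Since $\omega_{\lambda'}\le\omega_\lambda$ on these channels, the convergence argument of Section 2 gives $\|\Delta_c\|\to0$.

Put $b=\langle\phi,\Delta_c\phi\rangle^{1/2}$. Then $b^2\ge\varepsilon\|(|H_0|+\lambda)^{-1}\Pi_cf\|^2$. By Step 1 and the finite dimension of $\mathcal N_\lambda$,
$$\delta\|g\|_1\le Cb,\qquad\|\Delta_c\phi\|\le\|\Delta_c\|^{1/2}b. \tag{8}$$

**Step 3: $b$ controls the tails of $g$.** We claim that
$$\varrho(t)\|h(t)\|\le C(b+\Psi). \tag{9}$$
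For $h_o$ this follows from (7). For $h_c$, write $\kappa=\kappa_\lambda>0$ and $\omega^2=1+\kappa^{-1}$. Put $\xi=\int g$ and $b_0^2=\langle w\xi,d(0)\Pi_cw\xi\rangle$. We need three estimates.

First, $2d(0)-d(s)-d(-s)$ is the increment from $\lambda'$ to $\lambda$ of the function
$$z\mapsto(z+D)\int_0^{|s|}e^{-\kappa_zx}\,dx .$$
On $[\lambda',\lambda]$ this function is $O(\omega^2)$ and its derivative is $O(\omega^2\langle s\rangle^2)$. So the increment is $O(\omega^2\varrho(s)^2)$.

Now $b$ is the $L^2(dp/2\pi)$ norm of $\hat d(p)^{1/2}\int e^{-ips}\Pi_cf(s)\,ds$, and $b_0$ is the same norm with $e^{-ips}$ replaced by $1$. Minkowski's inequality and (2) give
$$|b-b_0|\le\int\big\langle f(s),(2d(0)-d(s)-d(-s))\Pi_cf(s)\big\rangle^{1/2}ds\le C\Psi .$$

Second, $d(0)$ is diagonal and nonnegative, and
$$d(0)_{11}\ge\tfrac12(\lambda+\mu)(\kappa_\lambda^{-1}-\kappa_{\lambda'}^{-1})\ge c\,\kappa^{-1}\min(1,\delta/\kappa)^2 .$$
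Also $r_\lambda(t)=e^{-\kappa|t|}(\lambda\kappa^{-1}e_{11}+O(1))$ and $\varrho(t)e^{-\kappa|t|}\le\min(1,\delta\omega^2)$. Therefore
$$\varrho(t)^2\,r_\lambda(t)^*\omega^{-2}r_\lambda(t)\le C\big(d(0)+\delta^2\omega^2\big).$$
It follows that
$$\varrho(t)\|wr_\lambda(t)\Pi_cw\xi\|\le C(b_0+\delta\|g\|_1)\le C(b+\Psi).$$

Third, treating $|s|\le|t|/2$ and $|s|>|t|/2$ separately in (1), we find
$$\varrho(t)\,|r_\lambda(t-s)-r_\lambda(t)|\le C\omega^2\varrho(t)\min(1,|s|/|t|)\le C\omega^2\varrho(s).$$
Hence $\varrho(t)\|h_c(t)-wr_\lambda(t)\Pi_cw\xi\|\le C\Psi$. This proves (9).

By (3) and (9), $\Psi_L\le C\eta(L)(b+\Psi)$. Also $\Psi\le\Psi_L+\langle L\rangle\delta\|g\|_1$. Using one sufficiently large $L$ and (8), we conclude that
$$\Psi\le Cb,\qquad\Psi_L\le C\eta(L)\,b\quad\text{for every }L. \tag{10}$$

**Step 4: the open channels are an error term.** On open channels put $k'=|\lambda'^2-M^2|^{1/2}$ and $\Omega=k^{-1}+k'^{-1}$. As $\|K(\lambda')\|$ is bounded, (2) shows that $|X|\le\Omega$ implies $\|wX\Pi_ow\|\le C$.

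Entry by entry, uniformly in $t$,
$$U(t)=O\begin{pmatrix}1&k^{-1}\\k&1\end{pmatrix},\qquad r_\lambda(t)=O\begin{pmatrix}k^{-1}&1\\1&k\end{pmatrix},\qquad r_{\lambda'}(t)=O\begin{pmatrix}k'^{-1}&1\\1&k'\end{pmatrix}.$$
Hence, for $r=r_\lambda$ and for $r=r_{\lambda'}$,
$$|r(x)|+|r(x)U(s)^*|+|U(t)r(x)|\le C\Omega. \tag{11}$$

The matrix $d(0)$ is diagonal with $d(0)_{11}=O(\Omega)$. By (1), $d(0)_{22}=Z+O(k)$, where $Z=(\mu-\lambda')_+/(2k')\ge0$. Thus
$$U(t)d(0)U(s)^*=Z\,U(t)e_{22}U(s)^*+O(\Omega). \tag{12}$$

Define
$$q_1(t,s)=d(t-s)-d(t)U(s)^*,\qquad q_2(t,s)=q_1(t,s)-U(t)q_1(0,s).$$
By (5), we may replace $d(t-s)$ by $q_1$ in $\Delta_o\phi$, and by $q_2$ in $\langle\phi,\Delta_o\phi\rangle$. By (6), $q_1(t,s)=\varepsilon(r_{\lambda'}*A_s)(t)$ and
$$\begin{aligned}
q_2(t,s)&=\varepsilon\int\big[r_{\lambda'}(t-x)-U(t)r_{\lambda'}(-x)\big]A_s(x)\,dx\\
&=\varepsilon\int A_t^*A_s\,dx-\varepsilon^2\int A_t^*\,(r_{\lambda'}*A_s)\,dx\\
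&=\varepsilon\int A_t(x)^*\big[r_{\lambda'}(x-s)-r_{\lambda'}(x)U(s)^*\big]\,dx .
\end{aligned}\tag{13}$$

Since $\int|A_s|\le C\langle s\rangle^2$, (11) gives $|q_1(t,s)|\le C\Omega\varrho(s)^2$. With (8) and (10), this yields
$$\|\Delta_o\phi\|\le C\langle L\rangle^2\varepsilon\|g\|_1+C\Psi_L\le\big(C_L\delta+C\eta(L)\big)b. \tag{14}$$

The first and third lines of (13) give $|q_2|\le C\Omega\,\varepsilon\min(\langle t\rangle,\langle s\rangle)^2$. When both $\delta\langle t\rangle$ and $\delta\langle s\rangle$ exceed $1$, use instead the definition of $q_2$ with (11) and (12). Altogether,
$$q_2(t,s)=1_{\delta\langle t\rangle>1}1_{\delta\langle s\rangle>1}\,Z\,U(t)e_{22}U(s)^*+O\big(\Omega\varrho(t)\varrho(s)\big).$$
The first term is a positive semidefinite kernel.

Let $\delta\langle L\rangle\le1$, and use this formula outside the square $|t|,|s|\le L$. On the square use the second line of (13), whose first term is also positive semidefinite. We get
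$$\operatorname{Re}\langle\phi,\Delta_o\phi\rangle\ge-C_L\varepsilon^2\|g\|_1^2-C\Psi\Psi_L\ge-\big(C_L\varepsilon+C\eta(L)\big)b^2. \tag{15}$$

Since $L$ is arbitrary, (8), (14) and (15) show that, uniformly in $\phi\in\mathcal N_\lambda$ as $\lambda'\to\lambda$,
$$\operatorname{Re}\langle\phi,\Delta\phi\rangle\ge(1-o(1))\,b^2,\qquad\|\Delta\phi\|\le o(1)\,b. \tag{16}$$

**Step 5: contradiction.** Take $0\ne\phi'\in\mathcal N_{\lambda'}$. Write $\phi'=\phi+\phi^\perp$ with $\phi\in\mathcal N_\lambda$ and $\phi^\perp\perp\mathcal N_\lambda$. Then $(1+JF(\lambda))\phi^\perp=J\Delta\phi'$.

The operator $1+JF(\lambda)$ is Fredholm and $\|\Delta\|\to0$. So, for $\lambda'$ near $\lambda$, we have $\|\phi^\perp\|\le C\|\Delta\phi\|$. In particular $\phi\ne0$, and hence $b>0$ by (8).

Using (4) at $\lambda'$,
$$\langle\phi',F(\lambda)\phi\rangle=-\langle JF(\lambda')\phi',F(\lambda)\phi\rangle=\langle F(\lambda')\phi',\phi\rangle=\langle\phi',F(\lambda')\phi\rangle .$$
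So $\langle\phi',\Delta\phi\rangle=0$, and therefore $|\langle\phi,\Delta\phi\rangle|\le C\|\Delta\phi\|^2$. This contradicts (16). ∎

**Proof of Theorem 1(b) and (c).** We use an argument that goes back to W. H. Young. The map $\Phi(\lambda)=(F(\lambda),\|K(\lambda)\|)$ sends $\mathcal E$ into a separable metric space, because $F(\lambda)$ is compact. For each $O$ in a countable base, the set $\Phi^{-1}(O)\subset\mathbb R$ has only countably many points that are isolated from the left. Every other positive point of $\mathcal E$ would admit a sequence forbidden by Proposition 6. So $\mathcal E$ is countable.

For $\lambda\notin\mathcal T\cup\mathcal E$, the convergence in (b) follows from $GR(z)G=F(z)(1+JF(z))^{-1}$ and from taking adjoints.

Suppose $Hu=\lambda u$ with $\lambda$ regular, and put $\phi=JGu$. For $z=\lambda+i\varepsilon$ we have $u=-R_0(z)G\phi-i\varepsilon R_0(z)u$. The last term tends to $0$ because $H_0$ has no eigenvalues. Thus $Gu=-F(\lambda)\phi$, and $u\mapsto\phi$ maps the eigenspace injectively into $\mathcal N_\lambda$. This proves (b).

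By de la Vallée Poussin's theorem, the singular part of the spectral measure of a vector $\psi$ is carried by the set where $\operatorname{Im}\langle\psi,R(\lambda+i\varepsilon)\psi\rangle\to\infty$. For $\psi$ in the dense range of $G$, this set lies in $\mathcal T\cup\mathcal E$. Since $\mathcal E$ is countable, (c) follows. ∎

**Proof of Theorem 1(d).** Let $\lambda$ range over a compact set disjoint from $\Sigma$. Then $r_z(t)$ is uniformly bounded on $\mathcal K$. For $t\ne0$ it is norm continuous in $z$ up to the real axis. Hence $F(z)$ is norm continuous there too.

For $\phi\in\mathcal N_\lambda$ put $u=-r_\lambda*f$. Then $\phi=JGu$, $f=Vu$, and $(H-\lambda)u=0$ as a distribution. By (1), (5) and (6),
$$\|u(t)\|\le C\int\big(1_{|s|\ge|t|}+e^{-c|t-s|}\big)\|f(s)\|\,ds .$$
So $\varrho(t)\|u(t)\|\le C\int\varrho\|f\|$ for every $\delta>0$. Since $\|f(t)\|\le Cv(t)\|u(t)\|$, splitting at a large $L$ as in Step 3 gives $\int\varrho\|f\|\le C\delta\|f\|_1$. Letting $\delta\to0$, we get $\|u(t)\|\le C\langle t\rangle^{-1}\|\phi\|$. Thus $u$ is an eigenfunction when $\phi\neq0$.

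Suppose the compact set contained infinitely many distinct $\lambda_n\in\mathcal E$, with unit vectors $\phi_n\in\mathcal N_{\lambda_n}$. The $u_n$ are bounded and orthogonal, so $\phi_n=JGu_n\to0$ weakly. But the sequence $\phi_n=-JF(\lambda_n)\phi_n$ is precompact, a contradiction.

The last assertion follows from $R=R_0-R_0G(1+JF)^{-1}JGR_0$ and dominated convergence. ∎

## 4. The size of $\mathcal T$

**Proof of Theorem 2.** (a) Fix an integer $N$ and $\gamma>1/4$. Let $I$ run over the dyadic intervals of length $2^{-n}$ in $[0,N]$. The pinching inequality in $S_{p/2}$ gives
$$\sum_I\|1_I(M)w\|^p\le\|1(M\le N)w\|_{S_p}^p .$$
Call $I$ *bad* if $\|1_I(M)w\|>2^{-n\gamma}$. There are $O(2^{np\gamma})$ bad intervals. So the set of points within $2^{-n}$ of a bad interval for infinitely many $n$ has dimension at most $p\gamma$.

At any other $\lambda\in(0,N)$ we have $\|1(|M-\lambda|\le2^{-n})w\|=O(2^{-n\gamma})$. Then $\lambda$ is not an eigenvalue of $M$. Moreover $K(\lambda)$ is a sum of compact operators with norms $O(2^{n(1/4-\gamma)})$, so $\lambda$ is regular. Let $\gamma\downarrow1/4$ and $N\to\infty$.

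(b) Let $\chi_n$ be the indicator of $\{n\le|y|<n+1\}$. By Lemma 5, we can choose $0<c_n\le2^{-n}$ with $c_n\|1(M\le n)\chi_n\|_{S_2}\le2^{-n}$. Then $w=\sum c_n\chi_n$ satisfies (a) with $p=2$.

(c) The operator $D^2$ is diagonal with entries $(-i\nabla-\mathbf a)^2+m^2\mp B$. The diamagnetic inequality gives $\|e^{-D^2}w\|_{S_2}\le C\|w\|_{L^2}$ for every function $w$. By interpolation, $\|e^{-D^2}w\|_{S_p}\le C\|w\|_{L^p}$ for $p\ge2$. Apply (a) with $p\ge2$ and $p>4/\nu$.

(d) Put $s_n=1/(n\log n)$ for $n\ge2$. Since $\sum s_n=\infty$, there are $B_n\in[1,2]$ such that the intervals $[B_n-s_n,B_n+s_n]$ cover each point of $[1,2]$ infinitely often.

Enumerate $\mathbb Z^2$ as $(z_n)_{n\ge2}$ by increasing modulus. Put $l_n=A\sqrt{\log(2+|z_n|)}$ and $y_n=l_nz_n$, with $A$ large. Taking the scalar product with $z_n-z_j$ shows that $|y_n-y_j|\ge(l_n+l_j)/2$ for $n\ne j$. So there is a smooth $B$ with values in $[1,2]$ that equals $B_n$ on the disc $|y-y_n|\le l_n/3$.

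On this disc, cut off the Gaussian $e^{-B_n|y-y_n|^2/4}$ and multiply it by the appropriate gauge factor. Place it in a component where $D^2$ contains $+B$. For $A$ large, this gives unit vectors $\varphi_n$ with disjoint supports such that
$$\|(D^2-m^2-2B_n)\varphi_n\|=O(n^{-3}),\qquad\|w^{-1}\varphi_n\|^2\le Cs_n^{-\nu/2}.$$

The vectors $\xi_n=w^{-1}\varphi_n/\|w^{-1}\varphi_n\|$ are orthonormal. By Jensen's inequality,
$$\|K(\lambda)\xi_n\|^2\ge c\,s_n^{\nu/2}\,\|(D^2-\lambda^2)\varphi_n\|^{-1/2}.$$
So, for $\nu\le2$, we have $\lambda\in\mathcal T$ whenever $|(\lambda^2-m^2)/2-B_n|\le s_n^\nu$ for infinitely many $n$.

For $\nu\le1$ this holds on an interval. For $\nu>1$ we use the mass transference principle [BV]: if intervals with radii $s_n\to0$ cover an interval infinitely often, then the limsup of the concentric intervals with radii $s_n^\nu$ has dimension at least $1/\nu$. Together with (c), this proves (d). ∎

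**Proof of Corollary 3.** By Theorem 1, both $GR_0(\lambda\pm i\varepsilon)G$ and $GR(\lambda\pm i\varepsilon)G$ have norm limits for almost every $\lambda$. Since $V=GJG$ and $G$ has dense range, the standard stationary criterion [Ya, Chapter 5] gives (a).

Spectral averaging [CH, §4] gives the following for a self-adjoint $H$, a bounded $W\ge0$ and a Borel null set $S$: $1_S(H+sW)W^{1/2}=0$ for almost every $s$. Take $S=\mathcal T$, which does not depend on $s$.

In (b), $W^{1/2}$ has dense range, so $1_{\mathcal T}(H+sW)=0$. In (c), $V$ vanishes on the range of $1_{\mathcal T}(H_0+sV)$. That range therefore reduces $H_0$, which has singular spectrum on it, so it is zero. Theorem 1(c) finishes both proofs. ∎

## 5. Proof of Theorem 4

Fix a positive integer $\lambda_*$, on which constants may depend. Let $\mathcal H_{\rm s}(I)$ be the part of the singular subspace of $H$ with energy in $I$. Recall that $\Gamma=\langle t\rangle^5V$.

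**Lemma 7.** Let $0\le a\le b\le\lambda_*$ and $\psi\in\mathcal H_{\rm s}([a,b])$. Then, for all $n$ and all $L\ge1$,
$$\|1(M<a)\psi\|\le C\|\Gamma\psi\|+C(b-a)\|\psi\|,\qquad\|1_{|t|>L}1(M<a)\psi\|\le C_nL^{-n}\|\psi\|.$$

*Proof.* We may assume $a<b$. By density, we may also assume that the spectral measure of $\psi$ is supported in a compact null set. Let $\Pi=1(M<a-\gamma)$ with $\gamma>0$. For $\lambda\in[a,b]$, the formula for $U_\lambda$ gives
$$\|U_\lambda(x)\Pi\|\le\min(C_\gamma,C\langle x\rangle),\qquad\|\partial_\lambda U_\lambda(x)\Pi\|\le C\langle x\rangle^3,$$
with $C$ independent of $\gamma$.

Partition $[a,b]$ into intervals $I_j$ of length $\varepsilon$ with left endpoints $\lambda_j$, and put $\psi_j=E(I_j)\psi$. Only $o(1/\varepsilon)$ of these vectors are nonzero. We have $(H_0-\lambda_j)\psi_j=-V\psi_j+O(\varepsilon\|\psi_j\|)$ in $\mathcal H$.

Let $t\ge0$. Integrating the $s$-derivative of $e^{-\varepsilon(s-t)}U_{\lambda_j}(t-s)\Pi\psi_j(s)$ over $(t,\infty)$ gives
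$$\Pi\psi_j(t)=i\int_t^\infty e^{-\varepsilon(s-t)}U_{\lambda_j}(t-s)\Pi\alpha_3(V\psi_j)(s)\,ds+O_\gamma(\varepsilon^{1/2}\|\psi_j\|).$$
By Cauchy–Schwarz, the sum of the errors tends to $0$ as $\varepsilon\to0$.

Sum the main terms by parts in $j$. This gives one term containing $U_a$ and $V\psi$. The others contain $U_{\lambda_j}-U_{\lambda_{j-1}}$ and $VE([\lambda_j,b])\psi$. Let $\varepsilon\to0$ and then $\gamma\to0$. The rapid decay of $V$ gives
$$\|1(M<a)\psi(t)\|\le C\int_{|s|\ge|t|}\langle s\rangle^3\|(V\psi)(s)\|\,ds+C_n(b-a)\langle t\rangle^{-n}\|\psi\| .$$
The case $t\le0$ is symmetric. The integral is bounded both by $C\langle t\rangle^{-3/2}\|\Gamma\psi\|$ and by $C_n\langle t\rangle^{-n}\|\psi\|$. Both claims follow. ∎

**Lemma 8.** Let $0<\theta<1$, and let $I\subset[0,\lambda_*]$ be an interval of length $0<\ell\le1$. For $\psi\in\mathcal H_{\rm s}(I)$,
$$\|P\psi\|^2\le C_\theta\,\ell^{2-2\theta}\|\psi\|^2+C\|\Gamma\psi\|\|\psi\|. \tag{17}$$

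*Proof.* Let $\|\psi\|=1$ and $\bar I=[a,b]$. Since $H_0^2=P^2+M^2$,
$$\|P\psi\|^2\le C\|\Gamma\psi\|+\int_0^\infty2c\,\big(\|1(M<c)\psi\|^2-\|1(H<c)\psi\|^2\big)\,dc .$$
For $c>b$ the bracket is nonpositive. For $c\le a$ it is at most $C\|\Gamma\psi\|+C\ell^2$, by Lemma 7.

For $a<c\le b$, apply Lemma 7 to $E([c,b])\psi$. This gives
$$\|1(M<c)\psi\|^2\le\|1_{|t|\le L}\psi\|^2+\big(\|1(H<c)\psi\|+C_nL^{-n}\big)^2 .$$
Also $\|1_{|t|\le L}\psi\|^2\le2L\sup_t\|\psi(t)\|^2\le2L\|P\psi\|$. Hence
$$\|P\psi\|^2\le C\|\Gamma\psi\|+C\ell^2+C\ell L\|P\psi\|+C_n\ell L^{-n}.$$
Take $L=\ell^{-\theta}$ and $n\ge1/\theta$. ∎

Let $\mu_\psi$ be the spectral measure of $\psi$, and put $\psi_\tau=e^{-i\tau H}\psi$. We use the Strichartz–Last estimate [L] in the form
$$\frac1T\int_0^T\|X\psi_\tau\|^2\,d\tau\le C\|X\|_{S_2}^2\sup_{|I|=1/T}\mu_\psi(I). \tag{18}$$
For $X$ of rank one, this follows by inserting the weight $e^{-\tau^2/T^2}$ and applying Schur's test to the kernel $e^{-T^2(\lambda-\lambda')^2/4}$ on $L^2(\mu_\psi)$. The general case follows by summation.

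Suppose Theorem 4 fails. The set where a finite measure has lower local dimension zero has Hausdorff dimension zero (Rogers–Taylor; see [L]). After restricting a spectral measure, we therefore find $\lambda_*$, $\rho\in(0,1]$ and a unit vector $\psi\in\mathcal H_{\rm s}([0,\lambda_*])$ with
$$\mu_\psi(I)\le C|I|^\rho\quad\text{for all intervals }I. \tag{19}$$
Put $\theta=\rho/100$ and $p_T=T^{-1+3\theta}$.

**Step 1: the momentum cannot be very small.** We claim that
$$\sup_{0\le\tau\le T}\|1(|P|\le p_T)\psi_\tau\|\to0\qquad(T\to\infty). \tag{20}$$

Split $[0,\lambda_*]$ into equal intervals of length $\ell\asymp T^{-\rho/5}$. Apply (17) to each piece of $\psi_\tau$, with $1/4$ in place of $\theta$. By Lemma 5, (18) and (19),
$$\frac1T\int_0^T\big(\|P\psi_\tau\|+\|V\psi_\tau\|\big)\,d\tau\le C\ell^{1/4}+C\ell^{-1}T^{-\rho/4}\le CT^{-5\theta}.$$

Let $0\le\chi\le1$ be smooth, with $\chi=0$ near $0$ and $\chi=1$ for $|t|\ge1$. Put $\chi_L(t)=\chi(t/L)$ and $Y=\chi_L+\frac i2\chi_L'D^{-1}\alpha_3$. Since $[H_0,D^{-1}\alpha_3]=2\alpha_3-2D^{-1}P$,
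$$i[H_0,Y]=\chi_L'D^{-1}P+O(L^{-2}).$$
Also $|\langle\psi_\tau,[V,Y]\psi_\tau\rangle|\le CL^{-1}\|V\psi_\tau\|$. Integrating in time, we get for $0\le\tau\le T$
$$\|1_{|t|>L}\psi_\tau\|^2\le\langle\psi,\chi_L\psi\rangle+C\big(L^{-1}+L^{-1}T^{1-5\theta}+TL^{-2}\big).$$
With $L=T^{1-4\theta}$ the right side tends to $0$. Moreover $\|1(|P|\le p_T)1_{|t|\le L}\|\le C(p_TL)^{1/2}\to0$. This proves (20).

**Step 2: few subintervals carry the measure.** Let $\ell=2^{-j}$, $j'=\lceil(1+\theta)j\rceil$, $T=2^{j'}$ and $\sigma=\theta\rho/2$. Then $p_T\ge c\,\ell^{1-2\theta}$.

Let $I$ run over the dyadic intervals of length $\ell$ in $[0,\lambda_*]$. Call a dyadic interval $I'\subset I$ of length $1/T$ *light* if $\mu_\psi(I')\le\ell^\sigma\mu_\psi(I)$. Each $I$ contains at most $\ell^{-\sigma}$ such subintervals that are not light. Let $\mathcal L_j$ be the union of all light intervals. We claim that $\mu_\psi(\mathcal L_j)\to0$.

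Compress $\Gamma^*\Gamma$ to $\mathcal H_{\rm s}(I)$, and let $Q_I$ be the spectral projection of this compression for $(\ell^4,\infty)$. By Lemma 5, $\operatorname{rank}Q_I\le C\ell^{-\sigma/2}$, uniformly in $I$. Put $\xi=E(\mathcal L_j)\psi$. By (18),
$$\frac1T\int_0^T\sum_I\|Q_I\xi_\tau\|^2\,d\tau\le C\ell^{\sigma/2}.$$

Choose $\tau\in[0,T]$ at which the sum obeys this bound. Put $\zeta_I=(1-Q_I)E(I)\xi_\tau$. Then
$$\xi_\tau=\sum_I\zeta_I+o(1),\qquad\sum_I\|\zeta_I\|^2\le1,\qquad\|\Gamma\zeta_I\|\le\ell^2\|\zeta_I\|.$$

Let $u_I=1(|P|>p_T)\zeta_I$, and let $\lambda_I$ be the left endpoint of $I$. By (17), and because $P$ commutes with $H_0$,
$$\|u_I\|\le C\ell^\theta\|\zeta_I\|,\qquad\|(H_0-\lambda_I)u_I\|\le2\ell\|\zeta_I\|.$$
For every real $\lambda$ we have $\sum_I\big(1+\ell^{2\theta-2}(\lambda-\lambda_I)^2\big)^{-1}\le C\ell^{-\theta}$. So Cauchy–Schwarz in the spectral representation of $H_0$ gives
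$$\Big\|\sum_Iu_I\Big\|^2\le C\ell^{-\theta}\sum_I\big(\|u_I\|^2+\ell^{2\theta-2}\|(H_0-\lambda_I)u_I\|^2\big)\le C\ell^\theta .$$
Thus $1(|P|>p_T)\xi_\tau\to0$. Together with (20), this gives $\mu_\psi(\mathcal L_j)=\langle\xi_\tau,\psi_\tau\rangle\to0$.

**Step 3: entropy.** Let $\mathsf h_j=-\sum\mu_\psi(I)\log_2\mu_\psi(I)$, summed over the dyadic intervals of length $2^{-j}$. By (19), $\mathsf h_j\ge\rho j-C$.

Conditioning on $I$ and on whether $I'$ is light gives
$$\mathsf h_{j'}-\mathsf h_j\le1+\sigma j+\mu_\psi(\mathcal L_j)(j'-j)\le\big(\rho/2+o(1)\big)(j'-j).$$
Iterating the map $j\mapsto j'$, we get $\liminf_j\mathsf h_j/j\le\rho/2$. This contradicts $\mathsf h_j\ge\rho j-C$ and proves Theorem 4. ∎

## References

[A] S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975).

[BV] V. Beresnevich and S. Velani, *A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures*, Ann. of Math. 164 (2006).

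[CH] J.-M. Combes and P. D. Hislop, *Localization for some continuous, random Hamiltonians in d-dimensions*, J. Funct. Anal. 124 (1994).

[L] Y. Last, *Quantum dynamics and decompositions of singular continuous spectra*, J. Funct. Anal. 142 (1996).

[P] A. Pushnitski, *The spectral shift function and the invariance principle*, J. Funct. Anal. 183 (2001).

[RT1] S. Richard and R. Tiedra de Aldecoa, *On perturbations of Dirac operators with variable magnetic field of constant direction*, J. Math. Phys. 45 (2004); arXiv:math-ph/0405013.

[RT2] S. Richard and R. Tiedra de Aldecoa, *On the spectrum of magnetic Dirac operators with Coulomb-type perturbations*, J. Funct. Anal. 250 (2007); arXiv:math-ph/0611072.

[T] R. Tiedra de Aldecoa, *Asymptotics near ±m of the spectral shift function for Dirac operators with non-constant magnetic fields*, arXiv:0911.2616.

[Ya] D. R. Yafaev, *Mathematical Scattering Theory: General Theory*, Amer. Math. Soc., 1992.

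[Yo] K. Yokoyama, *Limiting absorption principle for Dirac operator with constant magnetic field and long-range potential*, Osaka J. Math. 38 (2001).
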